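# Restricted invertibility: a column-by-column principle and the optimal spectral bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the restricted invertibility theorem of Naor and Youssef in two ways. First, we construct a random well-invertible set of columns with a lower bound on the inclusion probability of every column and a determinantal bound on all joint omissions. This principle is exact for every matrix, and the known barrier bound is the trace of one special case. Second, we determine the best bound that depends only on the singular values, for every spectrum, up to a universal constant and an additive $\lceil\sqrt k\rceil$ in the number $k$ of selected columns.

## 1. Previously known results

Let $A$ be a real matrix with columns $a_1,\dots,a_m$. Let $B=A^{\mathsf T}A$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_m\ge0$. Write $B_\sigma$ for a principal submatrix, so that $\lambda_{\min}(B_\sigma)=\|(AJ_\sigma)^{-1}\|^{-2}$. The empty matrix counts as positive definite, with determinant $1$. Put
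$$H_r=\sum_{i\le r}\frac1{\lambda_i},\qquad R_k(\lambda)=\min_{\operatorname{spec}B=\lambda}\ \max_{|\sigma|=k}\lambda_{\min}(B_\sigma).$$
Thus $R_k$ is the best guarantee that can be given in terms of the spectrum. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

The main theorem of Naor and Youssef [NY] states that
$$R_k\gtrsim \frac{r-k}{rm}\sum_{i\ge r}\lambda_i\qquad(k<r\le\operatorname{rank}A).\tag{1}$$
The other general bounds I know are listed below. Work other than [NY] is quoted from memory, and the proofs do not rely on these bounds.

* The closing remark of [NY] gives $R_k\ge\frac tm\big(\sum_i\frac{\lambda_i}{\lambda_i+t}-k\big)$ for $t>0$.
* Marcus, Spielman and Srivastava [MSS], improving [SS], give $R_k\ge(1-\sqrt{k/\kappa})^2\operatorname{tr}B/m$ for $k\le\kappa=(\operatorname{tr}B)^2/\operatorname{tr}B^2$.
* Xie [X] gives $R_k\ge(\sqrt r-\sqrt{k-1})^2\,r/(mH_r)$ for $k\le r\le\operatorname{rank}A$, with a weighted version.
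* Ravichandran's interlacing method [R] shows that $R_k$ is at least the smallest root of the $(m-k)$-th derivative of the characteristic polynomial of $B$.

The barrier estimate for that root gives
$$R_k\ge\frac{m-k+1}{\operatorname{tr}(B+tI)^{-1}}-t\qquad(t>0).\tag{2}$$
Equivalently, for $\delta\ge-t$, some $\sigma$ satisfies
$$B_\sigma\succ\delta I,\qquad|\sigma|\ge\operatorname{tr}\big[(B-\delta I)(B+tI)^{-1}\big].\tag{3}$$
I treat (2) and (3) as known, whether or not they appear in print in this form.

## 2. New results

The results above control how many columns are selected. Our first theorem also controls which columns are selected, with no loss in the constants.

**Theorem 1.** Let $D,T$ be diagonal matrices with $B+T\succ0$ and $D+T\succeq0$. Put
$$\Pi=(B-D)(B+T)^{-1},\qquad\pi_j=\Pi_{jj}.$$
There is a random set $\sigma\subseteq[m]$ such that $B_\sigma\succ D_\sigma$ always, and for every $S\subseteq[m]$,
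$$\mathbb P(\sigma\cap S=\varnothing)\le\det(I-\Pi)_S\le\prod_{j\in S}(1-\pi_j).\tag{4}$$
In particular, $\mathbb P(j\in\sigma)\ge\pi_j$ for every $j$.

Taking $D=\delta I$ and $T=tI$ and summing over $j$ gives (3). For $D=0$, the classical determinantal process with kernel $\Pi$ satisfies (4), but it guarantees only linear independence. The new point is that (4) survives for $D\succ0$, when $\Pi$ may have negative eigenvalues and no such process exists.

**Corollary 2.**

**(a) Exactness.** For every $B$, every diagonal $D$ and all weights $w_j\ge0$,
$$\max_{\sigma:\,B_\sigma\succ D_\sigma}\ \sum_{j\in\sigma}w_j=\sup_T\sum_jw_j\pi_j,$$
where $T$ ranges over the matrices allowed in Theorem 1.

**(b) Many constraints at once.** Let $I_1,\dots,I_q\subseteq[m]$ satisfy $\mu_a:=\sum_{j\in I_a}\pi_j>0$. A single set $\sigma$ with $B_\sigma\succ D_\sigma$ satisfies
$$|\sigma\cap I_a|\ge\mu_a-\sqrt{2\mu_a\ln(2q)}\qquad\text{for all }a.$$

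**(c) Spielman–Srivastava for each column.** For $A\ne0$ and $0<\varepsilon<1$, there is a random $\sigma$ with $\|Ax\|^2\ge\varepsilon^2\sum_j\|a_j\|^2x_j^2$ on $\mathbb R^\sigma$ and
$$\mathbb P(j\in\sigma)\ge(1-\varepsilon)^2\|a_j\|^2/\|A\|^2\qquad\text{for all }j.$$

**(d) Giannopoulos for each column.** Suppose the columns are independent, and let $\alpha_j$ be the distance from $a_j$ to the span of the others. For any $\varepsilon_j\ge0$, there is a random $\sigma$ with $\|Ax\|^2\ge\sum_j\varepsilon_j\alpha_j^2x_j^2$ on $\mathbb R^\sigma$ and $\mathbb P(\sigma\cap S=\varnothing)\le\prod_{j\in S}\varepsilon_j$ for all $S$.

In (d), take $\varepsilon_j$ proportional to $\alpha_j^{-2}$ with mean $\varepsilon$. This gives a set with $|\sigma|\ge(1-\varepsilon)m$ and
$$\|(AJ_\sigma)^{-1}\|\le\varepsilon^{-1/2}\Big(\frac1m\sum_j\alpha_j^{-2}\Big)^{1/2}.$$
This is the common strengthening of their Theorems 9 and 11 that [NY] ask for. This particular consequence also follows from (2).

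For the second theorem, let $1\le k\le\operatorname{rank}A$ and define
$$N=m-k+1,\qquad E_k=\min_{p\in\{0,\dots,N\}}\Big(\frac{p^2}{H_k}+\sum_{i\ge k+p}\lambda_i\Big),\qquad\Phi_k=\lambda_m+\frac{E_k}{N}.$$

**Theorem 3.** There is a universal constant $C$ such that, for every spectrum,
$$R_k\ge\frac{\Phi_k}{17},\qquad\text{and}\qquad R_{k+\lceil\sqrt k\rceil}\le C\,\Phi_k\quad\text{whenever }k+\lceil\sqrt k\rceil\le m.$$
Moreover, for $k\le r\le m$,
$$\Phi_k\ge\min\Big(1,\frac{r-k+1}{k}\Big)\frac1{m-k+1}\sum_{i\ge r}\lambda_i.\tag{5}$$

By (5), the lower bound contains (1), and the gain can be unbounded. For $\lambda_i=(m-i+1)^2$ we have $H_k\le2/N$, so $\Phi_k\gtrsim N^2$. The right side of (1) and the first three bounds listed after it are each at most $\frac1m\sum_{i\ge k}\lambda_i\le N^3/m$. (For [MSS] and [X], use Cauchy–Schwarz.) They therefore lose a factor of order at least $m/N$.

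**What is claimed as new.** To my knowledge, Theorem 1, Corollary 2, the formula $\Phi_k$ and the converse in Theorem 3 are new. The lower bound in Theorem 3 comes from optimizing (2), so it does not numerically exceed Ravichandran's root. The converse shows that no spectral bound can exceed it, apart from a constant factor and the shift in $k$. Theorem 1 goes beyond spectral bounds by giving a stronger conclusion, which by Corollary 2(a) is exact for each individual matrix.

## 3. Proofs of Theorem 1 and Corollary 2

The construction is a continuous, randomized form of the moving barrier of Batson, Spielman and Srivastava [BSS]. It uses the identity for derivatives of determinants that also underlies [R].

**Proof of Theorem 1.** Put $M=B+T\succ0$ and $Z=D+T=\operatorname{diag}(z_j)\succeq0$. Then $M-Z=B-D$ and $I-\Pi=ZM^{-1}$. For $\rho\subseteq[m]$, let
$$f_\rho(u)=\det(M-uZ)_\rho,\qquad u_\rho=\sup\{u\in[0,1]:(M-uZ)_\rho\succ0\}.$$
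Write $\rho-j$ for $\rho\setminus\{j\}$. We have $u_{\rho-j}\ge u_\rho$ and $(M-u_\rho Z)_\rho\succeq0$. If $f_\rho(u_\rho)>0$, then $u_\rho=1$ and $B_\rho\succ D_\rho$. Differentiating the determinant gives
$$f_\rho'=-\sum_{j\in\rho}z_jf_{\rho-j}.\tag{6}$$

For $0\le u\le u_\rho$, define a measure on the subsets of $\rho$ by recursion on $|\rho|$:
$$\nu_\rho(u)=f_\rho(u_\rho)\,\delta_\rho+\sum_{j\in\rho}z_j\int_u^{u_\rho}\nu_{\rho-j}(v)\,dv,\tag{7}$$
where $\delta_\rho$ is the unit mass at $\rho$. By induction, $\nu_\rho(u)$ is nonnegative, continuous in $u$, and supported on sets $\sigma$ with $B_\sigma\succ D_\sigma$. By induction and (6), its total mass is $f_\rho(u)$. Let $\sigma$ have law $\nu_{[m]}(0)/\det M$.

Fix $S$ and put
$$g_\rho(u)=f_{\rho\setminus S}(u)\prod_{j\in\rho\cap S}\big((1-u)z_j\big).$$
The product rule and (6) give $g_\rho'=-\sum_{j\in\rho}z_jg_{\rho-j}$. Also $g_\rho(u_\rho)\ge0$, and $g_\rho=f_\rho$ when $\rho\cap S=\varnothing$.

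We claim that $\nu_\rho(u)\{\sigma:\sigma\cap S=\varnothing\}\le g_\rho(u)$. The first term of (7) gives this event mass at most $g_\rho(u_\rho)$. By induction, the remaining terms give it mass at most
$$\int_u^{u_\rho}\sum_{j\in\rho}z_jg_{\rho-j}(v)\,dv=g_\rho(u)-g_\rho(u_\rho).$$
This proves the claim.

Jacobi's identity for complementary minors now gives
$$\mathbb P(\sigma\cap S=\varnothing)\le\frac{\det M_{[m]\setminus S}}{\det M}\prod_{j\in S}z_j=\det(M^{-1})_S\prod_{j\in S}z_j=\det(I-\Pi)_S.$$
Hadamard's inequality for $(M^{-1})_S\succ0$ gives the second inequality in (4). ∎

**Proof of Corollary 2.**

(a) Taking expectations in Theorem 1 gives "$\ge$". Conversely, suppose $(B-D)_\sigma\succ0$. Let $Z$ be diagonal, equal to $0$ on $\sigma$ and to $z$ elsewhere, and put $T=Z-D$. By the Schur complement formula, $B+T\succ0$ for large $z$, and the $\sigma^c$-block of its inverse is $(zI+W)^{-1}$ for a fixed matrix $W$. Hence $\pi_j=1$ on $\sigma$, and $\pi_j\to0$ off $\sigma$ as $z\to\infty$.

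(b) For $0<y<1$, expand the product below and apply (4):
$$\mathbb E(1-y)^{|\sigma\cap I_a|}=\mathbb E\prod_{j\in I_a}\big(1-y+y\mathbf 1_{j\notin\sigma}\big)\le\prod_{j\in I_a}(1-y\pi_j)\le e^{-y\mu_a}.$$
Since $y+(1-y)\ln(1-y)\ge y^2/2$, Markov's inequality gives
$$\mathbb P\big(|\sigma\cap I_a|\le(1-y)\mu_a\big)\le e^{-y^2\mu_a/2}.$$
Take $y=\sqrt{2\ln(2q)/\mu_a}$ and apply a union bound. If this $y$ is at least $1$, the constraint for $I_a$ is vacuous.

(c) Let $L=\|A\|^2$, $D=\varepsilon^2\operatorname{diag}(B_{jj})$ and $T=tI$ with $t=\varepsilon L/(1-\varepsilon)$. We have $B(B+tI)^{-1}\succeq B/(L+t)$ and $(B+tI)^{-1}\preceq I/t$. Therefore
$$\pi_j\ge B_{jj}\Big(\frac1{L+t}-\frac{\varepsilon^2}t\Big)=\frac{(1-\varepsilon)^2B_{jj}}L.$$

(d) Take $T=0$ and $D=\operatorname{diag}(\varepsilon_j\alpha_j^2)$. Since $(B^{-1})_{jj}=\alpha_j^{-2}$, we get $1-\pi_j=\varepsilon_j$. ∎

## 4. The lower bound in Theorem 3

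From now on write $H=H_k$ and $E=E_k$.

Theorem 1 implies (2). Indeed, if $\delta\ge-t$ is smaller than the right side of (2), then the trace in (3) exceeds $k-1$.

Put
$$\psi(t)=\sum_{i\ge k}\frac{\lambda_i}{\lambda_i+t}-\sum_{i<k}\frac t{\lambda_i+t},\qquad F(t)=\sum_{i\ge k}\min(\lambda_i,t).$$
Then $t\operatorname{tr}(B+tI)^{-1}=N-\psi(t)>0$, so (2) gives
$$R_k\ge\frac{t\psi(t)}{N-\psi(t)}\ge\frac{t\psi(t)}N\ge\frac{F(t)/2-Ht^2}{N}.$$
Since $\lambda_k>0$, some $t>0$ satisfies $F(t)=4Ht^2$. Let $p=\#\{i\ge k:\lambda_i>t\}$. Then $F(t)=pt+\sum_{i\ge k+p}\lambda_i$. This gives $t\ge p/(4H)$, and hence $F(t)\ge E/4$. Therefore
$$R_k\ge \frac{F(t)}{4N}\ge \frac{E}{16N}.$$
Together with $R_k\ge\lambda_m$, this yields $\Phi_k\le17R_k$.

To prove (5), consider the expression indexed by $p$ in the definition of $E$. If $k+p\le r$, it is at least $\sum_{i\ge r}\lambda_i$. Otherwise $p\ge r-k+1$, and $H\le k/\lambda_k$ gives
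$$\frac{p^2}H\ge\frac pk\sum_{k\le i<k+p}\lambda_i.\tag{8}$$
In both cases the expression is at least $\min(1,\frac{r-k+1}k)\sum_{i\ge r}\lambda_i$. ∎

## 5. A Gaussian lemma

For the converse, we need many small eigenvalues with a probability high enough to survive a union bound over all subsets. For $\Lambda=I$, estimates of the following type are due to Szarek [Sz].

**Lemma 4.** Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ with $\lambda_1\ge\dots\ge\lambda_r>0$. Let $G$ be an $r\times(r-1)$ standard Gaussian matrix. Suppose $1\le q\le r-1$ and $H_{r-q}\ge H_r/3$. Then, with probability at least $1-e^{-3q^2}$, the matrix $G^{\mathsf T}\Lambda G$ has at least $q$ eigenvalues that are at most $C_0q^2/H_r$, where $C_0=200^2$.

**Proof.** Write $h=H_r$. The matrix $Y=\Lambda^{1/2}G$ has density proportional to $\exp(-\frac12\operatorname{tr}Y^{\mathsf T}\Lambda^{-1}Y)$. Let $x_1<\dots<x_{r-1}$ be its squared singular values, with left singular vectors $v_j$.

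We use the standard Jacobian of the singular value decomposition. On $r\times(r-1)$ matrices with singular values $s_j$, Lebesgue measure is proportional to $\prod_{i<j}|s_i^2-s_j^2|\prod_js_j\,ds_j$ times the invariant measures on the singular vectors. So, conditionally on the $v_j$, the density of $x$ is
$$P(x)\propto\prod_{i<j}(x_j-x_i)\,\exp\Big(-\frac12\sum_jw_jx_j\Big),\qquad w_j=v_j^{\mathsf T}\Lambda^{-1}v_j.$$
We have $\sum_jw_j\le h$. By Ky Fan's principle, any $r-q$ of the $w_j$ sum to at least $H_{r-q}\ge h/3$.

For an increasing piecewise linear bijection $\varphi$ of $(0,\infty)$, a change of variables gives
$$\mathbb E\,\frac{P(\varphi(x_1),\dots,\varphi(x_{r-1}))\prod_j\varphi'(x_j)}{P(x)}=1.\tag{9}$$
Let $n(s)=\#\{j:x_j\le s\}$.

*Step 1: expansion.* Take $\varphi(x)=x+\min(x,s)$. No gap shrinks, and gaps between points below $s$ double. The ratio in (9) is therefore at least $2^{n(s)^2/2}e^{-sh/2}$. By Markov's inequality,
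$$\mathbb P\big(n(s)>3\sqrt{sh}\big)\le e^{-sh}.$$
Suppose $sh\ge1$, and apply this at $4^ls$ for all $l\ge0$. Outside an event of probability at most $2e^{-sh}$,
$$W:=\sum_j\min(1,s/x_j)\le n(s)+\sum_{l\ge1}4^{1-l}n(4^ls)\le15\sqrt{sh}.$$

*Step 2: contraction.* Take $\varphi(x)=x-\frac12\min(x,s)$. A gap $x_j-x_i$ with $i<j$ and $x_i>s$ is unchanged. If $x_i\le s$, the gap is multiplied by
$$1-\frac{\min(x_j,s)-x_i}{2(x_j-x_i)}\ge1-\tfrac12\min(1,s/x_j)\ge2^{-\min(1,s/x_j)}.$$
The gaps and the derivatives together thus contribute a factor of at least $2^{-n(s)W}$ to the ratio in (9).

If $n(s)<q$, then at least $r-q$ points move down by $s/2$, and no point moves up. The exponential then contributes a factor of at least $e^{sh/12}$. By (9) and Step 1,
$$\mathbb P(n(s)<q)\le2e^{-sh}+2^{15q\sqrt{sh}}e^{-sh/12}.$$
For $\sqrt{sh}=200q$, the right side is less than $e^{-3q^2}$. ∎

## 6. The converse in Theorem 3

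The quantity $R_k(\lambda)$ is nonincreasing in $k$. It is nondecreasing in each $\lambda_i$, as one sees by keeping the eigenvectors fixed. Since $\Phi_k$ is continuous in $\lambda$ when $\lambda_k>0$, we may assume $\lambda_m>0$.

Let $K=k+\lceil\sqrt k\rceil\le m$, and let $p$ be the smallest minimizer in the definition of $E$. By (8), no $p\ge k$ does better than $p=0$, so $p<k$. Put
$$r=k+p-1,\qquad\tau=\sum_{i>r}\lambda_i.$$
Then $E=p^2/H+\tau$ and $m-r=N-p$.

We will use the discrete cosine basis of $\mathbb R^\ell$. It is orthonormal, its first vector is constant, and all its entries have squares at most $2/\ell$.

### Case 1: $p>N/2$

Let $\Gamma=\operatorname{diag}(\lambda_1,\lambda_1,\lambda_2,\dots,\lambda_{m-1})$ and
$$B'=\Gamma^{1/2}\big(I-\tfrac1m\mathbf 1\mathbf 1^{\mathsf T}\big)\Gamma^{1/2}+\lambda_mI.$$
By rank-one interlacing and $B'\succeq\lambda_mI$, the $i$-th eigenvalue of $B'$ is at least $\lambda_i$ for every $i$.

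For $|\sigma|=K$, the vector $x=\Gamma^{-1/2}\mathbf 1_\sigma$ satisfies
$$\|x\|^2\ge H_{K-1}\ge H,\qquad x^{\mathsf T}(B'-\lambda_mI)x=K(m-K)/m\le N.$$
Since $E\ge N^2/(4H)$, we get $R_K\le\lambda_m+N/H\le4\Phi_k$.

### Case 2: $p\le N/2$ and $p\le\lceil\sqrt k\rceil$

Take $\operatorname{diag}(\lambda_1,\dots,\lambda_r)\oplus B'$, where $B'$ has eigenvalues $\lambda_{r+1},\dots,\lambda_m$ in the cosine basis. The diagonal entries of $B'$ are at most $2\tau/(N-p)\le4E/N$. Since $K>r$, every $K$-set meets the second block. Hence $R_K\le4\Phi_k$.

### Case 3: $\lceil\sqrt k\rceil<p\le N/2$

Here we prove the stronger estimate $R_k\lesssim E/N$. Comparing the minimizer $p$ with $p-1$ and $p+1$ gives
$$\lambda_r\ge\frac{2p-1}H,\qquad\lambda_{r+1}\le\frac{2p+1}H\le\frac{3p}H.\tag{10}$$
Put $q=2p-2$, so that $p\le q\le r-1$ and $r-q=k-p+1$. By (10), any $p-1$ of the numbers $1/\lambda_1,\dots,1/\lambda_r$ sum to at most $H/2$. Hence $H\le H_r\le3H/2$ and $H_{r-q}\ge H/2$, so Lemma 4 applies.

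Let $n=\min(m,3k)$, and note that $n-r\ge p$.

**Step 1.** *There is an $n\times n$ matrix $B^0$ with spectrum $\lambda_1,\dots,\lambda_n$ such that*
$$\lambda_{\min}(B^0_\sigma)\le\frac{C_1E}{n-r}\qquad\text{for all }|\sigma|=k,\tag{11}$$
*where $C_1$ is universal.*

Take $B^0=U^{\mathsf T}\operatorname{diag}(\lambda_1,\dots,\lambda_n)U$ with $U$ Haar orthogonal. For fixed $\sigma$, the columns of $U$ indexed by $\sigma$ span a uniformly random $k$-dimensional subspace. So $\lambda_{\min}(B^0_\sigma)$ has the law of
$$\min_{x\ne0}\frac{\sum_i\lambda_i(Gx)_i^2}{\|Gx\|^2},\tag{12}$$
where $G$ is an $n\times k$ standard Gaussian matrix. Let $G_1$ consist of its first $r$ rows and $G_2$ of the remaining rows.

Append $p-2$ independent Gaussian columns to $G_1$, apply Lemma 4, and remove them again. By Cauchy interlacing, at least $q-(p-2)=p$ small eigenvalues remain. Thus, with probability at least $1-e^{-3p^2}$, there are orthonormal vectors $y_1,\dots,y_p$, depending only on $G_1$, such that
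$$\sum_{i\le r}\lambda_i(G_1y_a)_i^2\le4C_0p^2/H\qquad(a=1,\dots,p).$$

Given $G_1$, the vectors $G_2y_a$ are independent standard Gaussian vectors in $\mathbb R^{n-r}$. Such a vector $g=(g_i)_{r<i\le n}$ satisfies
$$\mathbb P\big(\|g\|^2\le e^{-9}(n-r)\big)\le e^{-4p},\qquad\mathbb P\Big(\sum_i\lambda_ig_i^2>2\tau+16p\lambda_{r+1}\Big)\le e^{-4p}.$$
The first bound follows from $\mathbb P(\chi^2_\ell\le\eta\ell)\le(e\eta)^{\ell/2}$. The second follows from $\mathbb E\exp(\theta\sum_i\lambda_ig_i^2)\le e^{2\theta\tau}$ at $\theta=1/(4\lambda_{r+1})$.

The probability that each of the $p$ vectors suffers at least one of these two events is at most $(2e^{-4p})^p\le e^{-3p^2}$. If some $G_2y_a$ avoids both, then taking $x=y_a$ and using (10) bounds (12) by
$$\frac{(4C_0+48)p^2/H+2\tau}{e^{-9}(n-r)}\le\frac{C_1E}{n-r}.$$
So a fixed $\sigma$ violates (11) with probability at most $2e^{-3p^2}$. There are at most $2^{3k}\le8^{p^2}$ sets $\sigma$, and $2(8e^{-3})^{p^2}<1$. This proves (11).

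If $m\le3k$, then $n=m$ and $n-r\ge N/2$, and we are done.

**Step 2.** *Extension to $m>3k$.*

Now $n=3k$ and $r\le2k$, so the bound in (11) is at most $C_1E/k$. Split $[m]$ into the residue classes $I_1,\dots,I_n$ modulo $n$, with $a\in I_a$. Each class has size at least $m/(2n)$. In $\mathbb R^{I_a}$, take the cosine basis $(\xi_i)_{i\in I_a}$, with $\xi_a$ the constant vector. Define
$$B'=\sum_{a,b\le n}B^0_{ab}\,\xi_a\xi_b^{\mathsf T}+V,\qquad V=\sum_{i>n}\lambda_i\xi_i\xi_i^{\mathsf T}.$$
Then $B'$ has spectrum $\lambda$, and $V\succeq0$ is block diagonal with respect to the classes.

For $l\ge1$ with $a+ln\le m$, we have
$$\lambda_{a+ln}\le\frac1k\sum_{ln-k<i\le ln}\lambda_i.$$
These ranges of indices are disjoint and lie above $r$. Therefore
$$V_{jj}\le\frac{4n}m\cdot\frac\tau k=\frac{12\tau}m\qquad\text{for all }j.$$

Let $|\sigma|=k$. Suppose first that $\sigma$ contains two indices $i,j$ from the same class. The vector $e_i-e_j$ is orthogonal to $\xi_1,\dots,\xi_n$, so
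$$\lambda_{\min}(B'_\sigma)\le V_{ii}+V_{jj}\le24\tau/m.$$

Otherwise $\sigma$ meets a set $\sigma'$ of $k$ distinct classes. Then $V_\sigma$ is diagonal and, after reordering, $B'_\sigma=\Delta B^0_{\sigma'}\Delta+V_\sigma$, where $\Delta$ is a positive diagonal matrix with $\Delta^2\preceq(2n/m)I$. Hence
$$\lambda_{\min}(B'_\sigma)\le\frac{2n}m\cdot\frac{C_1E}k+\frac{12\tau}m\le\frac{(6C_1+12)E}m.$$

In both situations $\lambda_{\min}(B'_\sigma)\lesssim E/m\le E/N$. This completes the proof of Theorem 3. ∎

## 7. What remains open

For a projection of rank $n<m$, Theorem 3 determines the order of the answer:
$$R_k\asymp\frac{(n-k)^2}{n(m-k)}\qquad(3\le k\le n-\sqrt n).$$
It does not do so for $k$ much closer to $n$. At $k=n$ we have $\Phi_n=1/(n(m-n+1))$, whereas Goreinov, Tyrtyshnikov and Zamarashkin [GTZ] conjectured that $R_n\ge1/m$. I do not resolve that conjecture. If it is true, then a shift of order $\sqrt k$ in Theorem 3 is necessary.
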